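\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{e}}

\begin{document}

\title[Integrated Harnack inequalities]{Integrated Harnack Inequalities
from a Two-Point Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integrated Harnack inequality of Driver and
Gordina for the heat kernel on a unimodular Lie group, with its sharp,
dimension independent constant. The proof compares two solutions of the heat
equation at the maximum of a single function of two points. It needs no
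gradient estimate, no Bochner formula and no stochastic calculus. The sharp
exponential bound for the logarithmic derivatives of the heat kernel then
follows from Fatou's lemma, and gives their $L^{p}$ bounds with an explicit
constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction\label{s.1}}

\subsection{Basic setup\label{s.1.1}}

On a complete connected Riemannian manifold $M$, write $d$ for the distance,
$dx$ for the volume measure, $\Delta$ for the Laplace--Beltrami operator and
$p_{t}(x,y)$ for the heat kernel of $\Delta/2$. For bounded continuous $f$
put
\[
P_{0}f:=f\quad\text{and}\quad
P_{t}f(x):=\int_{M}p_{t}(x,y)f(y)\,dy\quad\text{for }t>0.
\]
We use the following basic facts, which hold without any curvature
hypothesis; see \cite[Chapters 7--9]{Grigoryan}.
\begin{itemize}
\item The kernel is smooth, strictly positive, symmetric and invariant under
isometries, and $\int_{M}p_{t}(x,y)\,dy\leq1$.
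\item The function $u(t,x)=P_{t}f(x)$ is continuous on $[0,\infty)\times M$.
For $t>0$ it is smooth and solves $\partial_{t}u=\frac12\Delta u$.
\end{itemize}

Except in Appendix \ref{s.A}, our manifold is a connected finite dimensional
unimodular Lie group $G$ with identity $\id$. Its metric is the left
invariant one defined by an inner product on the Lie algebra $\mathfrak{g}$.
Such a metric is complete, and unimodularity makes $dx$ invariant under
$x\mapsto x^{-1}$. Throughout, $k\in\mathbb{R}$ is any number such that
$\Ric\geq kI$.

\begin{nota}
\label{n.1.1}For $x\in G$ and $t>0$ set $|x|:=d(\id,x)$,
$p_{t}(x):=p_{t}(\id,x)$ and $d\nu_{t}(x):=p_{t}(x)\,dx$. An element
$A\in\mathfrak{g}$ has norm $|A|$, left invariant extension $\tilde{A}$ and
one-parameter subgroup $s\mapsto e^{sA}$. Finally,
\[
c(t):=\frac{t}{e^{t}-1}\quad\text{for }t\neq0,\qquad c(0):=1.
\]
\end{nota}

Left translations are isometries, and both $d$ and the heat kernel are
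symmetric. Hence
\begin{equation}
|x^{-1}|=|x|,\qquad p_{t}(x,y)=p_{t}(x^{-1}y),\qquad p_{t}(x^{-1})=p_{t}(x).
\label{e.1.1}
\end{equation}
The next lemma is all that we need to know about the heat flow at infinity.

\begin{lem}
\label{l.1.2}If $f\in C_{c}(G)$ and $T>0$, then $P_{t}f(x)\to0$ as
$|x|\to\infty$, uniformly for $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $h_{n}(z):=\min\{1,(|z|-n)_{+}\}$. The continuous functions
$t\mapsto P_{t}h_{n}(\id)$ decrease to $0$ as $n\to\infty$, and they do so
uniformly on $[0,T]$ by Dini's theorem. Suppose that $f$ is supported in
$\{|z|\leq R\}$ and that $|x|\geq R+n+1$. Then $f(xz)\neq0$ forces
$|z|=d(x,xz)\geq n+1$, and so
$|P_{t}f(x)|=|P_{t}[f(x\,\cdot)](\id)|\leq\|f\|_{\infty}P_{t}h_{n}(\id)$.
\end{proof}

\subsection{The main theorems\label{s.1.2}}

\begin{df}
\label{d.1.3}Given $T>0$ and $A\in\mathfrak{g}$, define the smooth function
$W_{A}^{T}:=-\tilde{A}\ln p_{T}$ on $G$. It depends linearly on $A$.
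\end{df}

Our purpose is to give a simple proof of the three main theorems of Driver
and Gordina \cite{DG}. They are numbered here as they are there.

\begin{thm}
\label{t.1.4}For every $T>0$ and $A\in\mathfrak{g}$,
\begin{equation}
\int_{G}e^{W_{A}^{T}}\,d\nu_{T}\leq
\exp\left(\frac{c(kT)}{2T}|A|^{2}\right).\label{e.1.2}
\end{equation}
\end{thm}

\begin{thm}
\label{t.1.5}For every $T>0$, $A\in\mathfrak{g}$ and $p\in(1,\infty)$,
\begin{equation}
\|W_{A}^{T}\|_{L^{p}(\nu_{T})}\leq C_{p}\sqrt{\frac{c(kT)}{T}}\,|A|,
\quad\text{where }C_{p}:=2^{1/p}\sqrt{p/e}.\label{e.1.3}
\end{equation}
\end{thm}

\begin{thm}[Integrated Harnack inequality]
\label{t.1.6}For every $T>0$, $y\in G$ and $p\in[1,\infty)$,
\begin{equation}
\left(\int_{G}\left[\frac{p_{T}(xy^{-1})}{p_{T}(x)}\right]^{p}
p_{T}(x)\,dx\right)^{1/p}\leq
\exp\left(\frac{c(kT)(p-1)}{2T}|y|^{2}\right).\label{e.1.4}
\end{equation}
\end{thm}

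In \cite{DG}, Theorems \ref{t.1.4} and \ref{t.1.5} come from a stochastic
representation of $W_{A}^{T}$, which rests on semigroup domination for
one-forms. Theorem \ref{t.1.6} is then deduced by means of a Jacobian
estimate for flows. We go in the opposite direction. Theorem \ref{t.1.6} is
proved in Sections \ref{s.2} and \ref{s.3}, and the other two theorems are
read off from it in Section \ref{s.4}.

Theorem \ref{t.1.6} is dual to Wang's dimension free Harnack inequality
\cite{Wang}. This is shown in \cite[Appendix D]{DG}, where the observation is
credited to R\"{o}ckner. Duality only moves the difficulty into Wang's
inequality, and it is the proof of that inequality (Theorem \ref{t.2.2}
below) which we simplify. The earlier proofs known to us are of three kinds.

Wang's own argument differentiates $P_{s}[(P_{T-s}f)^{q}]$ along a geodesic
run at a suitable speed. It is short once one has the commutation bound
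$|\nabla P_{t}f|\leq e^{-kt/2}P_{t}|\nabla f|$. That bound, however, carries
all of the geometry and needs a proof of its own, for instance from the
Bochner formula, Kato's inequality and semigroup domination. A second
argument obtains a reverse logarithmic Sobolev inequality from the Bochner
formula by semigroup interpolation, and then integrates it along a path with
a varying exponent; see \cite[Chapter 5]{BGL} and Baudoin, Gordina and
Melcher \cite[Section 2]{BGM}. On a noncompact space both arguments need
global control of derivatives of $P_{t}f$. The third is the coupling and
Girsanov argument of Arnaudon, Thalmaier and Wang \cite{ATW}. Altschuler and
Chewi \cite{AlCh} give a discrete time version of it, which starts from a
one-step estimate and a Wasserstein Lipschitz bound.

Gradient estimates also give a direct route to bounds like Eqs.\
(\ref{e.1.2}) and (\ref{e.1.3}). For closed Ricci flows, Koirala
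\cite[Section 5]{Koirala} derives such bounds, with optimal moment constants,
from the sharp estimates of Bamler \cite{Bamler}.

Our method is the doubling of variables familiar from viscosity solutions
\cite{CIL}. Its geometric ingredient, Lemma \ref{l.2.1}, is a standard second
variation computation, of the kind used by Kendall \cite{Kendall} for
couplings and by Andrews and Clutterbuck \cite{AnCl} for moduli of
continuity. The closest earlier work is that of Andrews, Hauer and Slegers
\cite{AHS}. They prove the dimension dependent Li--Yau Harnack inequality
without a gradient estimate, by comparing the logarithm of one solution at
two points and two times. Here we compare the logarithms of two solutions,
$P_{t}f$ and $P_{t}(f^{q})$, at two points and the same time. In the
dictionary between coupling and doubling of variables explained by Porretta
and Priola \cite{PP}, this is an analytic counterpart of \cite{ATW}. We are
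not aware of an earlier proof of Wang's inequality along these lines. The
inequalities themselves are of course not new.

\begin{rems}
\label{r.1.7}The simplification consists of the following points.
\begin{enumerate}
\item No gradient, entropy or transport inequality is proved or quoted on the
way. The curvature bound enters once, through the second variation of the
energy of one geodesic.

\item Solutions of the heat equation are differentiated at a single maximum
point, and only to the order which appears in the equation. Thus no bound on
their derivatives is needed, and Lemma \ref{l.1.2} disposes of
noncompactness. The cut locus needs no separate treatment.

\item There is no interpolation and no optimization over a speed or an
exponent. The constant $c(kT)/T$ comes from the Riccati equation
(\ref{e.2.5}), which the maximum principle dictates.
\end{enumerate}
\end{rems}

\subsection{An example and applications\label{s.1.3}}

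\begin{example}
\label{ex.1.8}On $G=\mathbb{R}^{n}$, with $k=0$, we have
$W_{A}^{T}(x)=A\cdot x/T$, and Eqs.\ (\ref{e.1.2}) and (\ref{e.1.4}) are
equalities, as noted in \cite{DG}. This case also shows which function to
maximize. If $q>1$ and $f(x)=e^{\xi\cdot x}$, then
\[
\ln P_{t}f(x)-\frac1q\ln P_{t}(f^{q})(y)
=\xi\cdot(x-y)-\frac{(q-1)t}{2}|\xi|^{2}\leq\frac{|x-y|^{2}}{2(q-1)t},
\]
with equality when $x-y=(q-1)t\xi$. The function $F$ of Section \ref{s.2} is
modelled on the difference of the two sides.
\end{example}

The applications in \cite[Section 7]{DG}, among them the quasi-invariance of
heat kernel measures on projective and inductive limits of Lie groups, depend
on the statements of the main theorems and not on their proofs. They may
therefore be based on the argument given here.

\section{A two-point maximum principle\label{s.2}}

We recall the variation formulas for the energy; see
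\cite[Chapter 9]{doCarmo}. Let $\gamma:[0,1]\to G$ be a geodesic, possibly
constant, and let $X$ be a smooth vector field along $\gamma$. Using the
Riemannian exponential map, set
\[
\gamma_{r}(s):=\exp_{\gamma(s)}(rX(s))\quad\text{and}\quad
E(r):=\frac12\int_{0}^{1}|\dot{\gamma}_{r}(s)|^{2}\,ds.
\]
Then
\begin{align}
E'(0)&=\langle\dot{\gamma}(1),X(1)\rangle-\langle\dot{\gamma}(0),X(0)\rangle,
\label{e.2.1}\\
E''(0)&=\int_{0}^{1}\left(\Big|\frac{\nabla X}{ds}\Big|^{2}
-\langle R(X,\dot{\gamma})\dot{\gamma},X\rangle\right)ds,\label{e.2.2}
\end{align}
where the curvature tensor is normalized so that $X\mapsto R(X,v)v$ has trace
$\Ric(v,v)$. There is no boundary term in Eq.\ (\ref{e.2.2}) because the
curves $r\mapsto\gamma_{r}(s)$ are geodesics.

\begin{lem}
\label{l.2.1}Let $a,b\in C^{2}(G)$ and $\lambda>0$. At any point
$(x,y)\in G\times G$ where $a(x)-b(y)-\frac{\lambda}{2}d^{2}(x,y)$ attains
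its maximum,
\begin{equation}
|\nabla a(x)|=|\nabla b(y)|=\lambda\,d(x,y)\quad\text{and}\quad
\Delta a(x)-\Delta b(y)\leq-k\lambda\,d^{2}(x,y).\label{e.2.3}
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma:[0,1]\to G$ be a minimizing geodesic from $y$ to $x$, so that
$|\dot{\gamma}|=d(x,y)$. For any field $X$ along $\gamma$ we have
$2E(r)\geq d^{2}(\gamma_{r}(1),\gamma_{r}(0))$, with equality at $r=0$. Hence
the $C^{2}$ function
\[
h(r):=a(\gamma_{r}(1))-b(\gamma_{r}(0))-\lambda E(r)
\]
has a maximum at $r=0$. Since $X(0)$ and $X(1)$ may be chosen independently,
$h'(0)=0$ and Eq.\ (\ref{e.2.1}) give $\nabla a(x)=\lambda\dot{\gamma}(1)$
and $\nabla b(y)=\lambda\dot{\gamma}(0)$. This proves the first assertion.

If $X$ is parallel, then $h''(0)\leq0$ and Eq.\ (\ref{e.2.2}) give
\[
\nabla^{2}a(X(1),X(1))-\nabla^{2}b(X(0),X(0))\leq
-\lambda\int_{0}^{1}\langle R(X,\dot{\gamma})\dot{\gamma},X\rangle\,ds.
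\]
Summing over a parallel orthonormal frame along $\gamma$, we obtain
\[
\Delta a(x)-\Delta b(y)\leq
-\lambda\int_{0}^{1}\Ric(\dot{\gamma},\dot{\gamma})\,ds
\leq-k\lambda\,d^{2}(x,y).\qedhere
\]
\end{proof}

Now fix $p\in(1,\infty)$, let $q:=p/(p-1)$, and put
\begin{equation}
\lambda(t):=(p-1)\frac{c(kt)}{t}
=\left((q-1)\int_{0}^{t}e^{ks}\,ds\right)^{-1}\quad\text{for }t>0.
\label{e.2.4}
\end{equation}
This function is positive and decreasing, and it tends to $\infty$ as
$t\downarrow0$. Since $(1/\lambda)'=(q-1)e^{kt}=q-1+k/\lambda$, it solves
\begin{equation}
\lambda'+k\lambda+(q-1)\lambda^{2}=0.\label{e.2.5}
\end{equation}

\begin{thm}[Wang's inequality]
\label{t.2.2}If $0\leq f\in C_{c}(G)$, $T>0$ and $x,y\in G$, then
\begin{equation}
P_{T}f(x)\leq\big(P_{T}(f^{q})(y)\big)^{1/q}
\exp\left(\frac{\lambda(T)}{2}d^{2}(x,y)\right).\label{e.2.6}
\end{equation}
\end{thm}

\begin{proof}
We may assume $f\not\equiv0$, so that $P_{t}f>0$ for $t>0$. Fix $\eps>0$ and
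let
\[
a:=\ln P_{t}f\quad\text{and}\quad b:=\frac1q\ln\big(\eps+P_{t}(f^{q})\big).
\]
In terms of these functions the heat equation reads
\begin{equation}
2\partial_{t}a=\Delta a+|\nabla a|^{2}\quad\text{and}\quad
2\partial_{t}b=\Delta b+q|\nabla b|^{2}.\label{e.2.7}
\end{equation}
On $(0,T]\times G\times G$ consider the continuous function
\[
F(t,x,y):=a(t,x)-b(t,y)-\frac{\lambda(t)}{2}d^{2}(x,y)-\eps t.
\]
It is enough to show that the set $K:=\{F\geq0\}$ is empty, for then Eq.\
(\ref{e.2.6}) follows by taking $t=T$ and letting $\eps\downarrow0$.

We first check that $K$ is compact. At each of its points,
\begin{equation}
\|f\|_{\infty}\geq P_{t}f(x)\geq
\big(\eps+P_{t}(f^{q})(y)\big)^{1/q}e^{\lambda(t)d^{2}(x,y)/2}.\label{e.2.8}
\end{equation}
Thus $P_{t}f(x)\geq\eps^{1/q}$, so $x$ stays in a bounded set by Lemma
\ref{l.1.2}. Eq.\ (\ref{e.2.8}) also shows that $\lambda(t)d^{2}(x,y)$ is
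bounded on $K$. As $\lambda(t)\geq\lambda(T)>0$, the point $y$ stays in a
bounded set too. By completeness, every sequence in $K$ therefore has a
subsequence converging to some $(t,x,y)\in[0,T]\times G\times G$. If $t=0$,
then $x=y$ because $\lambda(0+)=\infty$, and Eq.\ (\ref{e.2.8}) gives
$f(x)^{q}\geq\eps+f(x)^{q}$ in the limit, which is absurd. So $t>0$, and the
limit belongs to $K$.

Suppose now that $K$ is not empty. Then $F$ attains its maximum over
$(0,T]\times G\times G$ at some $(t,x,y)\in K$. At this point
$\partial_{t}F\geq0$, and Lemma \ref{l.2.1} applies to $a(t,\cdot)$,
$b(t,\cdot)$ and $\lambda=\lambda(t)$. Writing $d=d(x,y)$ and using Eqs.\
(\ref{e.2.7}), (\ref{e.2.3}) and (\ref{e.2.5}) in turn, we find
\begin{align*}
0\leq2\partial_{t}F
&=\Delta a(t,x)-\Delta b(t,y)+|\nabla a(t,x)|^{2}-q|\nabla b(t,y)|^{2}
-\lambda'd^{2}-2\eps\\
&\leq-\big(k\lambda+(q-1)\lambda^{2}+\lambda'\big)d^{2}-2\eps=-2\eps.
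\end{align*}
This contradiction shows that $K$ is empty.
\end{proof}

\section{Proof of Theorem \ref{t.1.6}\label{s.3}}

What remains is the usual duality step; compare \cite[Lemma D.1]{DG} and
\cite[Section 2.2]{BGM}.

\begin{proof}[Proof of Theorem \ref{t.1.6}]
Let $p>1$ and $y,z\in G$, and put $J:=p_{T}(y,\cdot)/p_{T}(z,\cdot)$. Given
$\chi\in C_{c}(G,[0,1])$, let $f:=\chi J^{p-1}\in C_{c}(G)$ and
\[
I:=\int_{G}\chi(x)J(x)^{p}\,p_{T}(z,x)\,dx<\infty.
\]
Then $P_{T}f(y)=I$. Also $f^{q}=\chi^{q}J^{p}\leq\chi J^{p}$, so
$P_{T}(f^{q})(z)\leq I$. Theorem \ref{t.2.2} therefore gives
$I^{1/p}\leq\exp\big(\lambda(T)d^{2}(y,z)/2\big)$. Letting $\chi\uparrow1$,
we obtain by monotone convergence
\begin{equation}
\left(\int_{G}\left[\frac{p_{T}(y,x)}{p_{T}(z,x)}\right]^{p}
p_{T}(z,x)\,dx\right)^{1/p}\leq
\exp\left(\frac{c(kT)(p-1)}{2T}d^{2}(y,z)\right).\label{e.3.1}
\end{equation}
This holds for $p=1$ as well, since $\int_{G}p_{T}(y,x)\,dx\leq1$.

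Apply Eq.\ (\ref{e.3.1}) to the pair $(y^{-1},\id)$. By Eq.\ (\ref{e.1.1}),
\[
d(y^{-1},\id)=|y|,\qquad p_{T}(y^{-1},x)=p_{T}(x^{-1}y^{-1}),\qquad
p_{T}(\id,x)=p_{T}(x^{-1}).
\]
The change of variables $x\mapsto x^{-1}$ now yields Eq.\ (\ref{e.1.4}).
\end{proof}

\section{Integrability of \texorpdfstring{$W_{A}^{T}$}{W}\label{s.4}}

\begin{proof}[Proof of Theorem \ref{t.1.4}]
For each $x\in G$,
\[
W_{A}^{T}(x)=\frac{d}{ds}\Big|_{s=0}\ln p_{T}(xe^{-sA})
=\lim_{n\to\infty}n\ln\frac{p_{T}(xe^{-A/n})}{p_{T}(x)}.
\]
The curve $s\mapsto e^{sA}$ has constant speed $|A|$, so
$|e^{A/n}|\leq|A|/n$. Fatou's lemma and Theorem \ref{t.1.6}, with $p=n$ and
$y=e^{A/n}$, give
\begin{align*}
\int_{G}e^{W_{A}^{T}}\,d\nu_{T}
&\leq\liminf_{n\to\infty}\int_{G}
\left[\frac{p_{T}(xe^{-A/n})}{p_{T}(x)}\right]^{n}d\nu_{T}(x)\\
&\leq\lim_{n\to\infty}\exp\left(\frac{c(kT)}{2T}\,
\frac{n(n-1)}{n^{2}}|A|^{2}\right)
=\exp\left(\frac{c(kT)}{2T}|A|^{2}\right).\qedhere
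\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1.5}]
This is the standard passage from exponential moments to moments. Both sides
of Eq.\ (\ref{e.1.3}) are homogeneous of degree one in $A$, so we may assume
that $c(kT)|A|^{2}/T=p$. For real $w$,
\[
|w|^{p}\leq(p/e)^{p}e^{|w|}\leq(p/e)^{p}(e^{w}+e^{-w}).
\]
Applying Theorem \ref{t.1.4} to $A$ and to $-A$, we get
\[
\int_{G}|W_{A}^{T}|^{p}\,d\nu_{T}\leq2(p/e)^{p}e^{p/2}
=\big(C_{p}\sqrt{p}\,\big)^{p},
\]
which is Eq.\ (\ref{e.1.3}) under our normalization.
\end{proof}

\appendix

\section{General Riemannian manifolds\label{s.A}}

In \cite[Corollary D.3]{DG}, Eq.\ (\ref{e.3.1}) is extended to manifolds by
quoting Wang's inequality. The proof above covers this case too, given one
classical qualitative fact which was not needed on groups.

\begin{cor}
\label{c.A.1}Eqs.\ (\ref{e.2.6}) and (\ref{e.3.1}) hold with $G$ replaced by
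any complete connected Riemannian manifold $M$ with $\Ric\geq kI$.
\end{cor}

\begin{proof}
The group structure entered the proofs of these two inequalities only through
Lemma \ref{l.1.2}. A complete manifold whose Ricci curvature is bounded below
has the Feller property: $P_{t}$ is a strongly continuous semigroup on the
space $C_{0}(M)$ of continuous functions vanishing at infinity. See Yau
\cite{Yau} and \cite[Section 4.3]{Hsu}. For $f\in C_{c}(M)$ the set
$\{P_{t}f:0\leq t\leq T\}$ is therefore compact in $C_{0}(M)$, so its members
vanish at infinity uniformly. This is the conclusion of Lemma \ref{l.1.2}.
\end{proof}

\end{document}
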